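\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\begin{document}

\title[Optimal constants for Nikolskii--Besov classes]
{Optimal constants in the nonlinear integration by parts for Nikolskii--Besov classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bogachev, Kosov and Popova characterized the class $B^\alpha_p(\R^n)$ by a nonlinear
integration by parts inequality with a constant at most $\sqrt n+n$. We show that the optimal constant
is $(1+n/p)^{\alpha/2}$ up to absolute factors, and find it exactly if $p=2$ or $\alpha=1$.
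The upper bound follows from a characterization by averaged differences that is uniform in $n$ and~$p$.
This characterization also holds on weighted manifolds of nonnegative curvature and for Gaussian measures on
infinite-dimensional spaces. It includes the case $p=1$, in which the characterization by the gradient of the
Ornstein--Uhlenbeck semigroup is shown to fail.
\end{abstract}

\maketitle

\section{Introduction}

Fractional smoothness of a function can be detected by its action on derivatives of test functions.
This point of view proved useful in the study of distributions of polynomials in Gaussian random
variables~\cite{BKZ} and was developed by Bogachev, Kosov and Popova in~\cite{BKP}.
It makes sense in any dimension, finite or infinite, so it is important to know
how its relation to the classical definition by differences depends on the dimension.
In this paper we determine this dependence.

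Let $1\le p<\infty$, $1/p+1/q=1$, $0<\alpha\le1$, and $f_h(x):=f(x-h)$.
A function $f\in L^p(\R^n)$ belongs to the Nikolskii--Besov class $B^\alpha_p(\R^n)$ if
$$
\|f\|_{p,\alpha}:=\sup_{h\ne0}|h|^{-\alpha}\|f_h-f\|_p<\infty .
$$
Its fractional variation $V^{p,\alpha}(f)$ is the least $C\in[0,\infty]$ such that
\begin{equation}\label{defV}
\int f\dv\Phi\,dx\le C\|\Phi\|_q^\alpha\|\dv\Phi\|_q^{1-\alpha}
\quad\forall\,\Phi\in C_0^\infty(\R^n,\R^n).
\end{equation}
The main result of \cite{BKP} (Theorem~3.4 there) is the estimate
\begin{equation}\label{old}
2^{\alpha-1}\|f\|_{p,\alpha}\le V^{p,\alpha}(f)\le C(n,\alpha)\|f\|_{p,\alpha},
\end{equation}
where $C(n,\alpha)\le\sqrt n+n$ has order $n^{(1+\alpha)/2}$. Optimizing a parameter in its proof
lowers the order to~$n^\alpha$. Kosov \cite{Kos} extended the characterization to general Besov spaces by comparing
$\omega_p(f,\varepsilon):=\sup_{|h|\le\varepsilon}\|f_h-f\|_p$ with the modulus
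\begin{equation}\label{defsigma}
\sigma_p(f,\varepsilon):=\sup\Bigl\{\int f\dv\Phi\,dx\colon\ \Phi\in C_0^\infty,\
\|\dv\Phi\|_q\le1,\ \|\Phi\|_q\le\varepsilon\Bigr\},
\end{equation}
for which $V^{p,\alpha}(f)=\sup_\varepsilon\varepsilon^{-\alpha}\sigma_p(f,\varepsilon)$.
His upper bound is $\sigma_p\le2(1+\sqrt n+n)\omega_p$.

Our first main result (Theorem~\ref{main} in Section~\ref{sect3}) concerns the best constant
$\mathcal C_V(n,p,\alpha)$ in the upper bound of~\eqref{old}. We prove that
$$
\mathcal C_V(n,p,\alpha)\asymp\Bigl(1+\frac np\Bigr)^{\alpha/2}
\quad\text{for all } n\ge1,\ 1\le p<\infty,\ 0<\alpha\le1,
$$
where $\asymp$ means a two-sided estimate with absolute constants.
Our explicit upper and lower bounds differ by a factor of at most $1+\pi$ and coincide for $\alpha=1$.
The lower bound is valid for every radial function. We also obtain the optimal form of Kosov's
estimate. For $p=2$ we find the exact value (Theorem~\ref{hilbert}):
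$$
\mathcal C_V(n,2,\alpha)^2=
\frac{2^{2\alpha-1}\,\Gamma(1+\alpha)\,\Gamma(n/2+\alpha)}{\alpha^\alpha(1-\alpha)^{1-\alpha}\,\Gamma(n/2)} .
$$
We do not know the exact value when $p\ne2$ and $\alpha<1$.

The upper bound comes from our second main result (Theorem~\ref{free}), in which the dimension does not appear.
If the differences $f_h-f$ are averaged over Gaussian shifts $h$ rather than maximized, then the resulting
modulus of continuity is, after an explicit change of scale, equivalent to $\sigma_p$ with absolute constants.

The proofs in \cite{BKP} and \cite{Kos} approximate $f$ by the heat semigroup $P_tf$. This is wasteful
at $p=1$, where the operator $\nabla P_t$ has norm of order $\sqrt{n/t}$, and also for large~$p$.
In Section~\ref{sect2} we replace the mean of $f$ with respect to the heat kernel by a weighted mean of its
quantiles, with a weight adapted to~$p$. For $p=1$, the idea of applying a nonlinear function to smoothed indicators
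goes back to Kothari, Nayyeri, O'Donnell and Wu \cite{KNOW} and to Neeman \cite{Nee}, who
showed that a set of small noise sensitivity is close to a set of small perimeter.
Cheng, Wang and Xiang \cite{CWX} have recently used a similar device for the metric cotype of~$L^1$.
Like Neeman, we rely on the reverse isoperimetric inequality of Bakry and Ledoux~\cite{BL}.
In \cite{BGL} that inequality is applied to all level sets of a function in order to derive Harnack inequalities.
What we add is a pointwise estimate for arbitrary functions and all~$p$, with a sharp constant in the gradient bound.

In Section~\ref{sect4} we ask whether the dimension can be removed from \eqref{old} by keeping $\|f\|_{p,\alpha}$
and changing the norm of the vector field in~\eqref{defV}. We show that this is possible precisely when $p\le2$ or
$\alpha=1$, and we find the exact power of $n$ in all other cases.

Section~\ref{sect5} deals with Gaussian measures on finite- and infinite-dimensional spaces.
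For $p>1$, the Gaussian Nikolskii--Besov classes were characterized in \cite{BKP} by the gradient of the
Ornstein--Uhlenbeck semigroup and in \cite{Kos} by differences. For $p\ge2$, Geiss and Toivola \cite{GT}
had earlier described the real interpolation spaces in similar terms, with constants depending on~$p$.
We obtain the characterization by differences in the whole range $1\le p<\infty$, with absolute constants.
We also show that the semigroup characterization is false for $p=1$ and every $\alpha<1$, already on the real line.

Finally, in Section~\ref{sect6} we treat Riemannian manifolds, as suggested in~\cite{BKP}.
Under a lower bound on the Bakry--\'Emery curvature, the classes defined by \eqref{defV}
coincide with the heat kernel Besov classes of~\cite{ABC}.
In nonnegative curvature the constants are the same as in~$\R^n$.
For $\alpha=1$, heat kernel descriptions of Sobolev and $BV$ functions in finite-dimensional settings
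can be found in \cite{ABC2} and~\cite{BPP}.

We use the following notation. All functions are real-valued, and $p$, $q$, $\alpha$ are always as above.
Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. Let $\varrho$ and $G$ be the density and the distribution function
of $\gamma_1$, and let $I:=\varrho\circ G^{-1}$, with $I(0)=I(1)=0$. Set
$$
m_{n,p}:=\Bigl(\int|y|^p\,\gamma_n(dy)\Bigr)^{1/p}
=\sqrt2\,\Bigl(\frac{\Gamma((n+p)/2)}{\Gamma(n/2)}\Bigr)^{1/p},
\quad C(p):=m_{1,p},\quad \kappa_{n,p}:=\frac{m_{n,p}}{C(p)}.
$$
The number $\ln(m_{n,p}^2/2)$ is the mean value of $\Gamma'/\Gamma$ over $[n/2,(n+p)/2]$.
The function $\Gamma'(s)/\Gamma(s)-\ln s$ is bounded for $s\ge1/2$, and the mean value of $\ln s$ over $[a,b]$
lies between $\ln b-1$ and $\ln b$. Hence $m_{n,p}^2\asymp n+p$ and
\begin{equation}\label{kappa}
\kappa_{n,p}\asymp\sqrt{1+n/p}.
\end{equation}
Let $\lambda_\alpha:=\alpha^{-\alpha}(1-\alpha)^{\alpha-1}$ and $\beta_\alpha:=(\pi/2)^{1-\alpha}\lambda_\alpha$,
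where $0^0=1$. Then
\begin{equation}\label{opt}
\inf_{t>0}t^\alpha(a+b/t)=\lambda_\alpha a^{1-\alpha}b^\alpha\le a+b,\qquad a,b\ge0 .
\end{equation}
In particular, $\beta_1=1$, $\beta_\alpha\le1+\pi/2$ and $2^{1-\alpha}\beta_\alpha\le1+\pi$.

\section{Nonlinear smoothing}\label{sect2}

In this section we construct the approximation on which the main upper bounds rest.
Let $M$ be a connected Riemannian manifold with a measure $\mu=e^{-v}\,{\rm vol}$, where $v$ is smooth, and let
$\dv_\mu\Phi:=\dv\Phi-\langle\nabla v,\Phi\rangle$. Until Section~\ref{sect6} we need only $M=\R^n$.

\begin{definition}\label{reg}
Let $\ell\ge0$. A family $\{k_x\}_{x\in M}$ of Borel probability measures equivalent to $\mu$ is called
$\ell$-regular if, for every Borel set $A$, the function $x\mapsto k_x(A)$ is of class $C^1$ and
$$
|\nabla_xk_x(A)|\le\ell\,I(k_x(A)).
$$
\end{definition}

The following lemma is the classical Gaussian case of the Bakry--Ledoux inequality.

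\begin{lemma}\label{shift}
Let $r\ge0$, $t>0$, and let $k_x$ be the image of $\gamma_n$ under the mapping $y\mapsto rx+ty$.
Then $\{k_x\}$ is $(r/t)$-regular.
\end{lemma}
\begin{proof}
Differentiating the density, for a unit vector $e$ we obtain
$$
\partial_ek_x(A)=\frac rt\int 1_A(rx+ty)\langle y,e\rangle\,\gamma_n(dy).
$$
Among the sets of a given $\gamma_n$-measure, the integral of $\langle y,e\rangle$ is largest for a half-space
$\{\langle y,e\rangle>z\}$. For this half-space it equals $\varrho(z)=I(1-G(z))$.
\end{proof}

\begin{theorem}\label{smooth}
Let $\{k_x\}$ be $\ell$-regular, let $f$ be a bounded Borel function, and let
\begin{equation}\label{defD}
D(x):=\Bigl(\int|f(y)-f(x)|^p\,k_x(dy)\Bigr)^{1/p}.
\end{equation}
Then there is a function $g\in C^1(M)$ such that for every $x\in M$
$$
|g(x)-f(x)|\le\frac\pi2D(x),\qquad |\nabla g(x)|\le\frac{\ell}{C(p)}D(x).
$$
\end{theorem}
\begin{proof}
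We first choose the weight. For $z\in\R$ set
$$
b(z):=C(p)^{-p}|z|^{p-1}\sgn z,\qquad w(z):=\int_z^\infty b\,d\gamma_1,\qquad a(z):=\frac{w(z)}{\varrho(z)}.
$$
The function $w$ is even, positive, continuous and rapidly decreasing. We have
\begin{equation}\label{ab}
\int b\,d\gamma_1=0,\qquad \int a\,d\gamma_1=\int zb(z)\,\gamma_1(dz)=1,\qquad \|b\|_{L^q(\gamma_1)}=\frac1{C(p)}.
\end{equation}
Let $u$ be a function with $u'\in C_0^\infty(\R)$. The Maurey--Pisier inequality
(see \cite{Pis}, or \cite[Corollary~5.5]{BKP} with $\alpha=1$) states that
$\|u-\int u\,d\gamma_1\|_{L^p(\gamma_1)}\le\frac\pi2C(p)\|u'\|_{L^p(\gamma_1)}$.
Integrating by parts and using \eqref{ab}, we find that
$$
\int au'\,d\gamma_1=\int wu'\,dz=\int b\Bigl(u-\int u\,d\gamma_1\Bigr)d\gamma_1\le\frac\pi2\|u'\|_{L^p(\gamma_1)}.
$$
Therefore,
\begin{equation}\label{anorm}
\|a\|_{L^q(\gamma_1)}\le\pi/2 .
\end{equation}

After an affine change of its values, we can assume that $0\le f\le1$. Set
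$$
z_s(x):=G^{-1}\bigl(k_x(f\le s)\bigr)\in[-\infty,\infty],\qquad
g(x):=\int_0^1\int_{z_s(x)}^\infty w(z)\,dz\,ds .
$$
The measures $k_x$ are mutually equivalent. Hence, for each $s$, the function $z_s$ is either an infinite
constant or finite everywhere. In the latter case it is of class $C^1$ and $|\nabla z_s|\le\ell$
by Definition~\ref{reg}. Since $w$ is bounded and continuous, we can differentiate under the integral sign.
Thus $g\in C^1(M)$ and, with $w(\pm\infty)=0$,
$$
|\nabla g(x)|\le\ell\int_0^1w(z_s(x))\,ds .
$$
Now fix $x$ and let
$$
Q(z):=\int_0^1 1_{\{z_s(x)<z\}}\,ds=\inf\{s\colon k_x(f\le s)\ge G(z)\}.
$$
This is the quantile of order $G(z)$ of $f$ with respect to~$k_x$. So $Q$ has the same distribution under $\gamma_1$
as $f$ has under~$k_x$, and $\|Q-f(x)\|_{L^p(\gamma_1)}=D(x)$. By Fubini's theorem,
\begin{equation}\label{quant}
g(x)=\int aQ\,d\gamma_1,\qquad |\nabla g(x)|\le\ell\int bQ\,d\gamma_1 .
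\end{equation}
In view of \eqref{ab}, this can be written as
$$
g(x)-f(x)=\int a\,(Q-f(x))\,d\gamma_1,\qquad |\nabla g(x)|\le\ell\int b\,(Q-f(x))\,d\gamma_1 .
$$
Both estimates now follow from H\"older's inequality, \eqref{ab} and~\eqref{anorm}.
\end{proof}

\begin{remark}
For $p=2$ we have $b(z)=z$ and $a=1$, so that $g(x)=\int f\,dk_x$.
Applying H\"older's inequality with arbitrary exponents to \eqref{quant} in this case, we see that
\begin{equation}\label{lin}
\Bigl|\nabla_x\int u\,dk_x\Bigr|\le\ell\,C(p)\|u\|_{L^q(k_x)}
\end{equation}
for every bounded Borel function $u$ and every $p\in[1,\infty)$.
\end{remark}

\begin{corollary}\label{ibp}
Let $\{k_x\}$ be $\ell$-regular, let $f\in L^p(\mu)$, and let $D$ be given by~\eqref{defD}.
Then for every smooth compactly supported vector field $\Phi$
$$
\int f\dv_\mu\Phi\,d\mu\le
\|D\|_{L^p(\mu)}\Bigl(\frac\pi2\|\dv_\mu\Phi\|_{L^q(\mu)}+\frac{\ell}{C(p)}\|\Phi\|_{L^q(\mu)}\Bigr).
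$$
\end{corollary}
\begin{proof}
For bounded $f$, the left-hand side equals
$\int(f-g)\dv_\mu\Phi\,d\mu-\int\langle\nabla g,\Phi\rangle\,d\mu$, and Theorem~\ref{smooth} applies.
In general, we pass to the limit along the truncations $\max\{-j,\min\{f,j\}\}$, which do not increase~$D$.
\end{proof}

\section{Optimal constants for Nikolskii--Besov classes on $\R^n$}\label{sect3}

We begin with a description of the fractional variation that does not involve the dimension.
The optimal constant in \eqref{old} will then be obtained from it.

\begin{definition}
For $f\in L^p(\R^n)$ and $t>0$ set
$$
\Omega_p(f,t):=\Bigl(\iint|f(x+ty)-f(x)|^p\,dx\,\gamma_n(dy)\Bigr)^{1/p},
\qquad [f]_{p,\alpha}:=\sup_{t>0}t^{-\alpha}\Omega_p(f,t).
$$
\end{definition}

\begin{theorem}\label{free}
For all $f\in L^p(\R^n)$ and $t>0$ one has
\begin{equation}\label{mod}
\tfrac12\,\Omega_p(f,2t)\le\sigma_p\bigl(f,C(p)t\bigr)\le\bigl(1+\tfrac\pi2\bigr)\Omega_p(f,t).
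\end{equation}
Moreover,
\begin{equation}\label{semi}
2^{\alpha-1}[f]_{p,\alpha}\le C(p)^\alpha\,V^{p,\alpha}(f)\le\beta_\alpha[f]_{p,\alpha}.
\end{equation}
For $\alpha=1$ both inequalities in \eqref{semi} are equalities.
\end{theorem}
\begin{proof}
Corollary~\ref{ibp} and Lemma~\ref{shift} with $r=1$ give
\begin{equation}\label{basic}
\int f\dv\Phi\,dx\le\Omega_p(f,t)\Bigl(\frac\pi2\|\dv\Phi\|_q+\frac{\|\Phi\|_q}{C(p)t}\Bigr).
\end{equation}
This proves the upper bound in \eqref{mod} and, by \eqref{opt}, the upper bound in~\eqref{semi}.

For the lower bounds we use the flow $R_s(x,y):=(x+sy,y)$. It preserves the measure $dx\otimes\gamma_n$, and
the derivative of its first component in $s$ is its second component.
Let $\psi\in C_0^\infty(\R^{2n})$ have norm at most $1$ in $L^q(dx\otimes\gamma_n)$. Set $\psi_s:=\psi\circ R_{-s}$ and
$$
\Phi(x):=-\int_0^t\int\psi_s(x,y)\,y\,\gamma_n(dy)\,ds .
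$$
Then $\Phi\in C_0^\infty(\R^n,\R^n)$. Taking inner products with unit vectors, we see that the length of the inner integral is
at most $C(p)\|\psi_s(x,\cdot)\|_{L^q(\gamma_n)}$. Hence $\|\Phi\|_q\le C(p)t$.
For $u\in C_0^\infty(\R^n)$, the two properties of the flow yield
$$
\frac d{ds}\iint u(x)\psi_s(x,y)\,dx\,\gamma_n(dy)=\iint\langle\nabla u(x),y\rangle\psi_s(x,y)\,dx\,\gamma_n(dy).
$$
Integrating in $s$, we conclude that $\dv\Phi(x)=\int(\psi_t-\psi)(x,y)\,\gamma_n(dy)$.
In particular, $\|\dv\Phi\|_q\le2$ and
$$
\iint\bigl(f(x+ty)-f(x)\bigr)\psi(x,y)\,dx\,\gamma_n(dy)=\int f\dv\Phi\,dx\le2\sigma_p\bigl(f,C(p)t/2\bigr).
$$
The supremum of the left-hand side over $\psi$ is $\Omega_p(f,t)$, which proves the lower bound in~\eqref{mod}.
The lower bound in \eqref{semi} follows, since $\sigma_p(f,\varepsilon)\le\varepsilon^\alpha V^{p,\alpha}(f)$.
\end{proof}

We can now prove the first main result. Recall that $\mathcal C_V(n,p,\alpha)$ is the least number $C$ such that
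$V^{p,\alpha}(f)\le C\|f\|_{p,\alpha}$ for all $f\in B^\alpha_p(\R^n)$.

\begin{theorem}\label{main}
For all $n\ge1$, $p\in[1,\infty)$ and $\alpha\in(0,1]$ one has
$$
2^{\alpha-1}\kappa_{n,p}^\alpha\le\mathcal C_V(n,p,\alpha)\le\beta_\alpha\kappa_{n,p}^\alpha .
$$
In particular, $\mathcal C_V(n,p,\alpha)\asymp(1+n/p)^{\alpha/2}$ and $\mathcal C_V(n,p,1)=\kappa_{n,p}$.

Moreover, for all $f\in L^p(\R^n)$ and $\varepsilon>0$
\begin{equation}\label{up}
\sigma_p(f,\varepsilon)\le(2+\pi)\,\omega_p(f,\kappa_{n,p}\varepsilon),
\end{equation}
and for every radial function $f\in L^p(\R^n)$
\begin{equation}\label{low}
\sigma_p(f,\varepsilon)\ge\tfrac12\,\omega_p(f,2\kappa_{n,p}\varepsilon),\qquad
V^{p,\alpha}(f)\ge2^{\alpha-1}\kappa_{n,p}^\alpha\|f\|_{p,\alpha}.
\end{equation}
\end{theorem}
\begin{proof}
By Jensen's inequality,
$$
[f]_{p,\alpha}\le\|f\|_{p,\alpha}\Bigl(\int|y|^{\alpha p}\,\gamma_n(dy)\Bigr)^{1/p}\le m_{n,p}^\alpha\|f\|_{p,\alpha}.
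$$
So the upper bound for $\mathcal C_V$ follows from~\eqref{semi}. The subadditivity of $\omega_p$ gives
$\|f_{ty}-f\|_p\le(1+|y|/m_{n,p})\,\omega_p(f,m_{n,p}t)$. Hence $\Omega_p(f,t)\le2\omega_p(f,m_{n,p}t)$,
and \eqref{up} follows from~\eqref{mod}.

Let now $f$ be radial. Let $h=re$, where $r>0$ and $|e|=1$, and let $\psi\in C_0^\infty(\R^n)$, $\|\psi\|_q\le1$.
As in \cite{BKP}, we take $\varphi(x):=\int_0^r\psi(x+se)\,ds$, so that
$$
\|\varphi\|_q\le r,\qquad \|\partial_e\varphi\|_q\le2,\qquad \int f\,\partial_e\varphi\,dx=\int(f_h-f)\psi\,dx .
$$
We average the field $\varphi e$ with respect to the Haar probability measure on $O(n)$:
$$
\Phi(x):=\int_{O(n)}\varphi(U^{-1}x)\,Ue\,dU,\qquad \dv\Phi(x)=\int_{O(n)}(\partial_e\varphi)(U^{-1}x)\,dU .
$$
Then $\|\dv\Phi\|_q\le2$ and $\int f\dv\Phi\,dx=\int f\,\partial_e\varphi\,dx$.
Since $\Phi(Ux)=U\Phi(x)$ for all $U\in O(n)$, the vector $\Phi(x)$ is a multiple of~$x$. Therefore,
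$$
|\Phi(x)|=\Bigl|\int_{S^{n-1}}\varphi(|x|\theta)\langle\theta,e\rangle\,d\theta\Bigr|,
$$
where $d\theta$ is the uniform probability measure on the sphere.
Writing $\gamma_n$ in polar coordinates shows that $\langle\theta,e\rangle$ has norm $1/\kappa_{n,p}$ in $L^p(d\theta)$.
By H\"older's inequality on each sphere, $\|\Phi\|_q\le\|\varphi\|_q/\kappa_{n,p}\le r/\kappa_{n,p}$.
Taking the supremum over $\psi$, we obtain
$$
\|f_h-f\|_p\le2\sigma_p\bigl(f,|h|/(2\kappa_{n,p})\bigr).
$$
This proves \eqref{low}, and hence the lower bound for~$\mathcal C_V$. It remains to use~\eqref{kappa}.
\end{proof}

For $p=2$ the remaining gap can be closed.

\begin{theorem}\label{hilbert}
For all $n\ge1$ and $\alpha\in(0,1)$ one has
$$
\mathcal C_V(n,2,\alpha)^2=2^{2\alpha-1}\lambda_\alpha\,\Gamma(1+\alpha)\,\frac{\Gamma(n/2+\alpha)}{\Gamma(n/2)} .
$$
Moreover, this constant is attained at the function with the Fourier transform
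$\widehat f(\xi)=|\xi|^{-n/2-\alpha}1_{\{|\xi|\ge1\}}$.
\end{theorem}
\begin{proof}
We use the unitary Fourier transform. For $f\in L^2(\R^n)$ and $s>0$ set
$$
J_s:=\int\frac{s|\xi|^2}{1+s|\xi|^2}|\widehat f(\xi)|^2\,d\xi .
$$
Let us show that
\begin{equation}\label{VJ}
V^{2,\alpha}(f)^2=\lambda_\alpha\sup_{s>0}s^{-\alpha}J_s .
\end{equation}
Since $|\widehat{\dv\Phi}(\xi)|\le|\xi|\,|\widehat\Phi(\xi)|$, the Cauchy--Schwarz inequality gives
$$
\Bigl(\int f\dv\Phi\,dx\Bigr)^2\le J_s\bigl(\|\dv\Phi\|_2^2+s^{-1}\|\Phi\|_2^2\bigr).
$$
By \eqref{opt}, the left-hand side of \eqref{VJ} does not exceed the right-hand side.
Conversely, the field $\Phi=-s\nabla(1-s\Delta)^{-1}f$ and its first derivatives are in $L^2$, so
\eqref{defV} extends to it by approximation. For this field
$$
\int f\dv\Phi\,dx=J_s=\|\dv\Phi\|_2^2+s^{-1}\|\Phi\|_2^2
\ge\lambda_\alpha s^{-\alpha}\|\Phi\|_2^{2\alpha}\|\dv\Phi\|_2^{2-2\alpha}.
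$$
Hence $J_s^2\le V^{2,\alpha}(f)^2\lambda_\alpha^{-1}s^\alpha J_s$, and \eqref{VJ} is proved.

Let $Y=\sqrt{2\tau}\,Z$, where $Z$ has distribution $\gamma_n$ and $\tau$ is an independent standard exponential
random variable. Then
$$
\mathbb E\cos\langle\xi,Y\rangle=\frac1{1+|\xi|^2},\qquad
\mathbb E|Y|^{2\alpha}=4^\alpha\,\Gamma(1+\alpha)\frac{\Gamma(n/2+\alpha)}{\Gamma(n/2)} .
$$
Since $\|f_h-f\|_2^2=2\int(1-\cos\langle\xi,h\rangle)|\widehat f(\xi)|^2d\xi$, we obtain
\begin{equation}\label{JY}
s^{-\alpha}J_s=\tfrac12s^{-\alpha}\,\mathbb E\|f_{\sqrt sY}-f\|_2^2\le\tfrac12\|f\|_{2,\alpha}^2\,\mathbb E|Y|^{2\alpha}.
\end{equation}
Together with \eqref{VJ}, this gives the upper bound. For the function in the statement, the quantity
$$
|h|^{-2\alpha}\|f_h-f\|_2^2=2\int_{|\xi|\ge|h|}(1-\cos\xi_1)|\xi|^{-n-2\alpha}\,d\xi
$$
increases to the finite limit $\|f\|_{2,\alpha}^2$ as $|h|$ decreases to zero. By the monotone convergence theorem,
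\eqref{JY} becomes an equality in the limit $s\to0$.
\end{proof}

\section{Integration by parts along several directions}\label{sect4}

For the fields $\Phi=\varphi e$ with a fixed direction $e$, inequality \eqref{defV} is essentially one-dimensional,
and its constant does not depend on~$n$. One may therefore hope to remove the dimension from \eqref{old}
by using another norm on vector fields that equals $\|\varphi\|_q$ on the fields $\varphi e$ with $|e|=1$.
The largest such norm, and hence the most favorable one, is the following projective norm.

\begin{definition}
For $\Phi\in C_0^\infty(\R^n,\R^n)$ let $\|\Phi\|_{q,*}$ be the infimum of $\sum_j\|\varphi_j\|_q$ over all
representations of $\Phi$ as a finite sum $\sum_j\varphi_je_j$ with $\varphi_j\in C_0^\infty(\R^n)$ and unit vectors~$e_j$.
Define $W^{p,\alpha}(f)$ by \eqref{defV} with $\|\Phi\|_{q,*}$ in place of $\|\Phi\|_q$.
Let $\mathcal C_W(n,p,\alpha)$ be the least number $C$ such that $W^{p,\alpha}(f)\le C\|f\|_{p,\alpha}$
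for all $f\in B^\alpha_p(\R^n)$.
\end{definition}

Clearly $W^{p,\alpha}(f)\le V^{p,\alpha}(f)$. The fields $\varphi e$ from the proof of Theorem~\ref{main} show that
$W^{p,\alpha}(f)\ge2^{\alpha-1}\|f\|_{p,\alpha}$.

\begin{theorem}\label{dir}
Let $\nu:=\frac\alpha2\min\{1-\alpha,(1-2/p)_+\}$. There is $c(p,\alpha)>0$ such that for all~$n$
$$
c(p,\alpha)\,n^\nu\le\mathcal C_W(n,p,\alpha)\le3n^\nu .
$$
In particular, if $p\le2$ or $\alpha=1$, then in every dimension
$$
2^{\alpha-1}\|f\|_{p,\alpha}\le W^{p,\alpha}(f)\le3\|f\|_{p,\alpha},
$$
and in all other cases there is no dimension-free upper bound.
\end{theorem}
\begin{proof}
\emph{The first upper bound.}
Let $A$ be an invertible matrix with the Hilbert--Schmidt norm $\|A\|_{HS}$. The norm of $|Ay|$ in $L^p(\gamma_n)$
is at most $\max\{1,C(p)\}\|A\|_{HS}$, by Jensen's inequality for $p\le2$ and by Minkowski's inequality in $L^{p/2}$ for $p\ge2$.
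Note that $\max\{1,C(p)\}\le\sqrt{\pi/2}\,C(p)$ and that $\beta_\alpha(\pi/2)^{\alpha/2}\le\pi/2+\sqrt{\pi/2}<3$ by~\eqref{opt}.
We apply \eqref{semi} to the function $f(Ax)$ and the field $A^{-1}\Phi(Ax)$, whose divergence is $(\dv\Phi)(Ax)$.
The Jacobians cancel, and we obtain
\begin{equation}\label{affine}
\int f\dv\Phi\,dx\le3\|f\|_{p,\alpha}\bigl(\|A\|_{HS}\|A^{-1}\Phi\|_q\bigr)^\alpha\|\dv\Phi\|_q^{1-\alpha}.
\end{equation}

Suppose that $\|\Phi\|_{q,*}<1$. Then $\Phi=\sum_jc_j\varphi_je_j$ with $c_j>0$, $\sum_jc_j=1$, $\|\varphi_j\|_q\le1$ and $|e_j|=1$.
By including terms with $\varphi_j=0$, we can assume that the vectors $e_j$ span~$\R^n$.
We choose $A$ by the argument of Lewis~\cite{Lew}. Let $r:=\max\{p,2\}$, and let $B$ maximize $\det B$ on the compact set of
matrices with $\sum_jc_j|Be_j|^r=n$. The Lagrange multiplier rule gives
\begin{equation}\label{lewis}
\sum_jc_j|Be_j|^{r-2}\langle Be_j,\xi\rangle^2=|\xi|^2\quad\forall\,\xi\in\R^n,
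\end{equation}
where the multiplier is determined by taking the trace. Let $A:=B^{-1}$. Summing \eqref{lewis} over the rows $\xi$ of $A$ and using
H\"older's inequality, we find that
$$
\|A\|_{HS}^2=\sum_jc_j|Be_j|^{r-2}\le n^{1-2/r}.
$$
It also follows from \eqref{lewis} that $\sum_jc_j|\langle Be_j,\xi\rangle|^r\le1$ for $|\xi|=1$. Hence
$|B\Phi|\le(\sum_jc_j|\varphi_j|^{r'})^{1/r'}$, where $r'=r/(r-1)$. Since $r'\le q$, Minkowski's inequality gives $\|B\Phi\|_q\le1$.
By \eqref{affine} and homogeneity, $\mathcal C_W\le3n^{\frac\alpha2(1-2/r)}$.

\emph{The second upper bound.}
Let $g:=\int f_{ty}\,\gamma_n(dy)$. Then $\|f-g\|_p\le n^{\alpha/2}t^\alpha\|f\|_{p,\alpha}$.
For a unit vector $e$, the derivative $\partial_eg$ is the convolution of the function
$-t^{-1}\int s\,(f_{tse}-f)\,\gamma_1(ds)$ with a probability measure on~$e^\perp$.
Hence $\|\partial_eg\|_p\le t^{\alpha-1}\|f\|_{p,\alpha}$ and
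$$
\int f\dv\Phi\,dx\le t^\alpha\|f\|_{p,\alpha}\bigl(n^{\alpha/2}\|\dv\Phi\|_q+t^{-1}\|\Phi\|_{q,*}\bigr).
$$
By \eqref{opt}, $\mathcal C_W\le2n^{\alpha(1-\alpha)/2}$. The two bounds together give $\mathcal C_W\le3n^\nu$.

\emph{The lower bound.}
Since $\mathcal C_W\ge1/2$, we can assume that $p>2$, $\alpha<1$ and $n\ge2$.
Below, $c$ and $C$ denote positive numbers depending only on $p$ and~$\alpha$.
We claim that for any unit vectors $e_1,\ldots,e_N$
\begin{equation}\label{plates}
\mathcal C_W\ge cN^{(1-\alpha)/p}\Lambda^{-1/p},\quad\text{where }
\Lambda:=\max_{|h|=1}\sum_{j=1}^N|\langle h,e_j\rangle|^{\alpha p}.
\end{equation}
Fix a nonzero function $u\in C_0^\infty(\R)$ once and for all, and let $\delta>0$. Take $\eta,\zeta\in C_0^\infty(\R^{n-1})$ with
$\|\eta\|_p=\|\zeta\|_q=1$ and $\int\eta\zeta\ge1/2$. Dilating both functions and renormalizing them, we can also achieve
$\|\eta\|_{p,\alpha}\le\delta$. For $x=(x_1,x')$ set $F(x):=u'(x_1)\eta(x')$ and $\varphi(x):=u(x_1)\zeta(x')$. Then
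$$
\int F\,\partial_{x_1}\varphi\,dx\ge c,\qquad \|\varphi\|_q+\|\partial_{x_1}\varphi\|_q\le C,\qquad
\|F_h-F\|_p\le C(|h_1|^\alpha+\delta|h|^\alpha).
$$
Let $(F_j,\varphi_j)$ be the image of the pair $(F,\varphi)$ under a rigid motion that takes the first coordinate direction to~$e_j$.
We choose these motions so that different pairs are supported in disjoint balls.
For $f:=\sum_jF_j$ and $\Phi:=\sum_j\varphi_je_j$ we have
$$
\int f\dv\Phi\,dx\ge cN,\qquad \|\Phi\|_{q,*}\le CN,\qquad \|\dv\Phi\|_q\le CN^{1/q}.
$$
Hence $W^{p,\alpha}(f)\ge cN^{(1-\alpha)/p}$. At each point at most two of the functions $(F_j)_h-F_j$ are nonzero, so
$$
\|f_h-f\|_p\le2\Bigl(\sum_j\|(F_j)_h-F_j\|_p^p\Bigr)^{1/p}\le C\bigl(\Lambda^{1/p}+\delta N^{1/p}\bigr)|h|^\alpha .
$$
Letting $\delta\to0$, we obtain~\eqref{plates}.

If $\alpha p\le2$, we take an orthonormal basis. Then $N=n$, $\Lambda=n^{1-\alpha p/2}$, and
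\eqref{plates} gives the exponent $\frac\alpha2(1-2/p)=\nu$.
Let $s:=\alpha p>2$. By a theorem of Bennett, Goodman and Newman \cite{BGN}, for all $N$ and $n$ there is an $N\times n$ matrix with entries $\pm1$
whose norm from $\ell_2^n$ to $\ell_s^N$ is at most $K_s\max\{n^{1/2},N^{1/s}\}$, where $K_s$ depends only on~$s$.
Take $N=\lceil n^{s/2}\rceil$, and let $e_j$ be the rows of this matrix divided by~$\sqrt n$.
Then $\Lambda\le2K_s^s$, and \eqref{plates} gives the exponent $\frac\alpha2(1-\alpha)=\nu$.
\end{proof}

\section{Nikolskii--Besov classes with respect to Gaussian measures}\label{sect5}

We now transfer Theorem~\ref{free} to Gaussian measures, first on $\R^n$ and then in infinite dimensions.
After that we discuss the Ornstein--Uhlenbeck semigroup in the case $p=1$.

For $\gamma=\gamma_n$, the quantities $V_\gamma^{p,\alpha}(f)$ and $\sigma_{\gamma,p}(f,\varepsilon)$ are defined by
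\eqref{defV} and \eqref{defsigma} with integrals and norms taken with respect to $\gamma$, and with the divergence
$\dv_\gamma\Phi=\dv\Phi-\langle x,\Phi\rangle$.

Let $\gamma$ be a centered Radon Gaussian measure on a locally convex space~$X$.
A finite system $l=(l_1,\ldots,l_n)\subset X^*$ that is orthonormal in $L^2(\gamma)$ maps $\gamma$ to~$\gamma_n$.
Let $\mathbb E_lf$ be the function on $\R^n$ such that $(\mathbb E_lf)\circ l$ is the conditional expectation of $f$ given~$l$.
The test fields on $X$ are the cylindrical fields $\sum_i\Psi_i(l(x))e_i$, where $\Psi\in C_0^\infty(\R^n,\R^n)$ and $e_i$ is
the Cameron--Martin vector corresponding to~$l_i$. The divergence of such a field is $(\dv_{\gamma_n}\Psi)\circ l$
(see \cite[Section~6]{BKP}). Thus,
\begin{equation}\label{cyl}
V_\gamma^{p,\alpha}(f)=\sup_lV_{\gamma_n}^{p,\alpha}(\mathbb E_lf),\qquad
\sigma_{\gamma,p}(f,\varepsilon)=\sup_l\sigma_{\gamma_n,p}(\mathbb E_lf,\varepsilon).
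\end{equation}
The class $B^\alpha_p(\gamma)$ consists of the functions $f\in L^p(\gamma)$ with $V_\gamma^{p,\alpha}(f)<\infty$.

\begin{definition}
For $f\in L^p(\gamma)$, $t>0$ and $\theta=\min\{t,\pi/2\}$ set
$$
\Omega_{\gamma,p}(f,t):=\Bigl(\iint|f(x\cos\theta+y\sin\theta)-f(x)|^p\,\gamma(dx)\,\gamma(dy)\Bigr)^{1/p},
$$
and let $[f]_{\gamma,p,\alpha}:=\sup_{t>0}t^{-\alpha}\Omega_{\gamma,p}(f,t)$.
\end{definition}

\begin{theorem}\label{gauss}
Let $f\in L^p(\gamma)$, where $1\le p<\infty$. Then $f\in B^\alpha_p(\gamma)$ if and only if $[f]_{\gamma,p,\alpha}<\infty$.

Moreover,
$$
2^{\alpha-1}[f]_{\gamma,p,\alpha}\le C(p)^\alpha\,V_\gamma^{p,\alpha}(f)\le\beta_\alpha[f]_{\gamma,p,\alpha},
$$
and for all $t>0$
$$
\tfrac12\,\Omega_{\gamma,p}(f,2t)\le\sigma_{\gamma,p}\bigl(f,C(p)t\bigr)\le\bigl(1+\tfrac\pi2\bigr)\Omega_{\gamma,p}(f,t).
$$
\end{theorem}
\begin{proof}
Let first $\gamma=\gamma_n$. By Lemma~\ref{shift}, the images of $\gamma_n$ under the mappings $y\mapsto x\cos\theta+y\sin\theta$
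form an $\ell$-regular family with $\ell=\cot\theta\le1/t$. So Corollary~\ref{ibp} gives the Gaussian version of \eqref{basic},
and the upper bounds follow.

For the lower bounds we use the rotations of Maurey and Pisier~\cite{Pis},
$$
R_s(x,y):=(x\cos s+y\sin s,\ y\cos s-x\sin s).
$$
This flow preserves $\gamma_n\otimes\gamma_n$, and the derivative of its first component is its second component.
These are the two properties used in the proof of Theorem~\ref{free}. So for $\psi\in C_0^\infty(\R^{2n})$ of norm at most $1$
in $L^q(\gamma_n\otimes\gamma_n)$ and $\psi_s=\psi\circ R_{-s}$, the field
$\Phi(x)=-\int_0^\theta\int\psi_s(x,y)\,y\,\gamma_n(dy)\,ds$ satisfies
$$
\|\Phi\|_{L^q(\gamma)}\le C(p)t,\qquad \dv_\gamma\Phi(x)=\int(\psi_\theta-\psi)(x,y)\,\gamma_n(dy).
$$
As before, this yields $\Omega_{\gamma,p}(f,t)\le2\sigma_{\gamma,p}(f,C(p)t/2)$ and both lower bounds.

In the general case, by \eqref{cyl} it suffices to check that
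$$
\Omega_{\gamma,p}(f,t)=\sup_l\Omega_{\gamma_n,p}(\mathbb E_lf,t).
$$
The rotation $R_\theta$ preserves the measure $\gamma\otimes\gamma$ and the $\sigma$-algebra generated by $(l(x),l(y))$.
Hence the conditional expectation of $f(x\cos\theta+y\sin\theta)-f(x)$ with respect to this $\sigma$-algebra is
$$
\mathbb E_lf\bigl(l(x)\cos\theta+l(y)\sin\theta\bigr)-\mathbb E_lf(l(x)).
$$
By Jensen's inequality, $\Omega_{\gamma_n,p}(\mathbb E_lf,t)\le\Omega_{\gamma,p}(f,t)$.
The two sides differ by at most $2\|f-(\mathbb E_lf)\circ l\|_{L^p(\gamma)}$. This tends to zero when $l$ runs through the initial
segments of an orthonormal basis $\{l_i\}\subset X^*$ of the closure of $X^*$ in $L^2(\gamma)$.
\end{proof}

Let $T_tf(x):=\int f(e^{-t}x+\sqrt{1-e^{-2t}}\,y)\,\gamma(dy)$ be the Ornstein--Uhlenbeck semigroup.
According to \cite[Theorems~5.8 and~6.8]{BKP}, for $p>1$ the inclusion $f\in B^\alpha_p(\gamma)$ is equivalent to the condition
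$$
\sup_{t>0}t^{(1-\alpha)/2}\|\nabla T_tf\|_{L^p(\gamma)}<\infty .
$$
By \cite[Theorem~5.4]{BKP}, for all $p\ge1$ this inclusion implies that $\|f-T_tf\|_{L^p(\gamma)}=O(t^{\alpha/2})$.
The next example shows that for $p=1$ and $\alpha<1$ the first condition is not necessary and the second is not sufficient.

\begin{example}
Let $\gamma=\gamma_1$, $0<\alpha<1$ and $0<\tau\le1$. Set $F(x):=(1+x^2)^{-(1+\tau)/2}$ and $f:=F/\varrho\in L^1(\gamma)$. Then

(i) $f\in B^\alpha_1(\gamma)$ if and only if $\alpha\le\tau$;

(ii) $T_tf\notin W^{1,1}(\gamma)$ for every $t>0$;

(iii) $\|f-T_tf\|_{L^1(\gamma)}=O(t)$.

Fix $\zeta\in C_0^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Let $\alpha\le\tau$.
Set $g(x):=\zeta(x/R)f(x)$ if $R\ge1$ and $g:=0$ if $0<R<1$. Since $|f'(x)|\le C(1+|x|)f(x)$, we have
$\|f-g\|_{L^1(\gamma)}\le CR^{-\alpha}$ and $\|g'\|_{L^1(\gamma)}\le CR^{1-\alpha}$. Therefore,
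$$
\int f\dv_\gamma\Phi\,d\gamma\le CR^{-\alpha}\bigl(\|\dv_\gamma\Phi\|_\infty+R\|\Phi\|_\infty\bigr)\quad\forall\,R>0,
$$
and $f\in B^\alpha_1(\gamma)$ by~\eqref{opt}. Conversely, for $\Phi(x)=-\zeta(x/R-3)$ and large $R$ we have
$\|\Phi\|_\infty=1$, $\|\dv_\gamma\Phi\|_\infty\le CR$ and $\int f\dv_\gamma\Phi\,d\gamma\ge cR^{1-\tau}$.
So the inclusion $f\in B^\alpha_1(\gamma)$ forces $\alpha\le\tau$. This proves~(i).

For $R\ge1$, the field $\Phi(x)=-\zeta(x/R)\,x(1+x^2)^{-1/2}$ satisfies $|\Phi|\le1$ and
$\dv_\gamma\Phi(x)\ge\zeta(x/R)|x|-C$. Integrating by parts and letting $R\to\infty$, we see that
$\int|x|u\,d\gamma<\infty$ for every nonnegative $u\in W^{1,1}(\gamma)$.
However, by the symmetry of $T_t$ and Jensen's inequality,
$$
\int|x|\,T_tf\,d\gamma\ge e^{-t}\int|x|F(x)\,dx=\infty .
$$
This proves~(ii).

Finally, $\varrho\,T_tf$ is the convolution of the function $e^tF(e^tx)$ with the centered Gaussian density of variance $1-e^{-2t}$.
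Since $(xF)'$ and $F''$ are integrable, the dilation and the convolution each change $F$ by $O(t)$ in $L^1(\R)$.
This proves~(iii).
\end{example}

\section{Nikolskii--Besov classes on weighted Riemannian manifolds}\label{sect6}

In this section we show that Theorem~\ref{free} is a consequence of a lower curvature bound alone.
Let $M$ and $\mu=e^{-v}\,{\rm vol}$ be as in Section~\ref{sect2}. Assume that $M$ is complete and that
${\rm Ric}+\nabla^2v\ge K$ for some $K\in\R$. With $K=0$ this includes all log-concave measures on $\R^n$ with smooth positive densities.
Norms are now taken with respect to~$\mu$. We define $V_\mu^{p,\alpha}$ and $\sigma_{\mu,p}$ by \eqref{defV} and \eqref{defsigma},
using $\mu$ and~$\dv_\mu$.

Let $P_t$ be the semigroup generated by $\dv_\mu\nabla$. It has a smooth positive symmetric kernel, and $P_t1=1$.
The Bakry--Ledoux inequality (see \cite{BL} and \cite[Proposition~2.1]{BGL}) implies that for all measurable $u\colon M\to[0,1]$
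$$
|\nabla P_tu|\le\ell(t)\,I(P_tu),\qquad \ell(t):=\Bigl(\frac K{e^{2Kt}-1}\Bigr)^{1/2},
$$
where $\ell(t)=(2t)^{-1/2}$ if $K=0$. Thus the measures $k^t_x(A):=P_t1_A(x)$ form an $\ell(t)$-regular family. Set
$$
c(t):=\int_0^t\ell(s)\,ds,\qquad E_p(f,t):=\Bigl(\iint|f(y)-f(x)|^p\,k^t_x(dy)\,\mu(dx)\Bigr)^{1/p}.
$$
Then $E_p(\cdot,t)$ is a seminorm and $E_p(f,t)\le2\|f\|_p$.

The following lemma replaces the flows used above. For $p=1$ it is Ledoux's inequality \cite{Led},
with the constant of De Ponti and Mondino~\cite{DPM}.

\begin{lemma}\label{pseudo}
For all $g\in C_0^\infty(M)$ and $t>0$ one has $E_p(g,t)\le C(p)c(t)\|\nabla g\|_p$.
\end{lemma}
\begin{proof}
Let $\widetilde g=\sum_ir_i1_{A_i}$ be a simple function vanishing outside the support of $g$,
where $\{A_i\}$ is a finite Borel partition of~$M$. Set
$$
H(t):=\iint|g(x)-\widetilde g(y)|^p\,k^t_x(dy)\,\mu(dx)
=\|\widetilde g\|_p^p+\sum_i\int\bigl(|g-r_i|^p-|r_i|^p\bigr)P_t1_{A_i}\,d\mu .
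$$
The functions $|g-r_i|^p-|r_i|^p$ are Lipschitz and compactly supported, and the functions $P_t1_{A_i}$ are smooth solutions of the heat equation.
Hence $H(0+)=\|g-\widetilde g\|_p^p$ and, for $t>0$,
$$
H'(t)=-p\int\bigl\langle\nabla g(x),(\nabla P_tu_x)(x)\bigr\rangle\,\mu(dx),
$$
where $u_x(y):=|g(x)-\widetilde g(y)|^{p-1}\sgn(g(x)-\widetilde g(y))$.
By \eqref{lin} and H\"older's inequality,
$$
H'(t)\le p\,\ell(t)\,C(p)\|\nabla g\|_p\,H(t)^{1-1/p}.
$$
Integrating the resulting bound for the derivative of $(H+\delta)^{1/p}$ and letting $\delta\to0$, we obtain
$$
E_p(g,t)\le H(t)^{1/p}+\|g-\widetilde g\|_p\le2\|g-\widetilde g\|_p+C(p)c(t)\|\nabla g\|_p .
$$
It remains to let $\widetilde g\to g$ in $L^p(\mu)$.
\end{proof}

\begin{theorem}
Let $f\in L^p(\mu)$, where $1\le p<\infty$. Then $V_\mu^{p,\alpha}(f)<\infty$ if and only if
$\sup_{t>0}t^{-\alpha/2}E_p(f,t)<\infty$.

Moreover, for all $t>0$
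\begin{equation}\label{man}
\sigma_{\mu,p}\Bigl(f,\frac{C(p)}{\ell(t)}\Bigr)\le\Bigl(1+\frac\pi2\Bigr)E_p(f,t),\qquad
E_p(f,t)\le2\sigma_{\mu,p}\Bigl(f,\frac{C(p)c(t)}2\Bigr).
\end{equation}
If $K=0$, then \eqref{mod} and \eqref{semi} hold on $(M,\mu)$ with $\Omega_p(f,t):=E_p(f,t^2/2)$.
\end{theorem}
\begin{proof}
The first inequality in \eqref{man} follows from Corollary~\ref{ibp}. To prove the second, let $\varepsilon:=C(p)c(t)/2$.
The linear functional $(\dv_\mu\Phi,\Phi)\mapsto\int f\dv_\mu\Phi\,d\mu$ has norm $\sigma_{\mu,p}(f,\varepsilon)$ with respect to
the norm $\max\{\|\varphi\|_q,\|\Phi\|_q/\varepsilon\}$ on pairs $(\varphi,\Phi)$.
By the Hahn--Banach theorem, we extend it to all pairs of class $L^q$ if $p>1$, and to all continuous pairs vanishing at infinity if $p=1$.
This gives a function $u$ and a field $F$ of class $L^p$ (finite measures if $p=1$) such that
$$
\|u\|_p+\varepsilon\|F\|_p\le\sigma_{\mu,p}(f,\varepsilon)
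$$
and $F$ is the distributional gradient of $g:=f-u$. For $p=1$ the norms are total variations. In this case
$g$ is a measure whose gradient is a measure, so it is a function of bounded variation, and $u\in L^1(\mu)$.

There are functions $g_j\in C_0^\infty(M)$ such that $g_j\to g$ in $L^p(\mu)$ and $\|\nabla g_j\|_p\to\|F\|_p$.
This is the standard approximation by a partition of unity and mollification, followed by multiplication by cutoff functions with uniformly
small gradients, which exist by completeness (for $p=1$ see \cite{MPPP}; a smooth weight does not affect the argument).
By Lemma~\ref{pseudo},
$$
E_p(f,t)\le2\|u\|_p+\lim_{j\to\infty}E_p(g_j,t)\le2\|u\|_p+2\varepsilon\|F\|_p\le2\sigma_{\mu,p}(f,\varepsilon).
$$

The first assertion follows from \eqref{man}, because $\sigma_{\mu,p}(f,\cdot)$ and $E_p(f,\cdot)$ are bounded by $2\|f\|_p$,
and both $1/\ell(t)$ and $c(t)$ are asymptotic to $\sqrt{2t}$ as $t\to0$.
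If $K=0$, then $\ell(t^2/2)=1/t$ and $c(t^2/2)=t$. So \eqref{man} becomes \eqref{mod}, Corollary~\ref{ibp} becomes \eqref{basic},
and \eqref{semi} follows as in Theorem~\ref{free}.
\end{proof}

\end{document}
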